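\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Groupoid cocycles, half-spaces and $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groupoid $C^{*}$-algebras, $KK$-theory}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}

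\begin{document}

\begin{abstract}
Let $c:\G\to\R^{n}$ be a continuous cocycle on a second countable locally compact Hausdorff groupoid, such that $\G$ and $\HH=\ker c$ have Haar systems. We attach to $c$ a closed invariant set $Z\subset\G^{(0)}\times\R^{n}$. Clifford multiplication $D$ by $c$ defines an unbounded $(C^{*}(\G),C^{*}(\HH))$-bimodule if and only if $Z$ is empty. The same module carries a Kasparov cycle that is strictly positively aligned with $D$ if and only if the orbits in $Z$ lie, locally uniformly, in open half-spaces. All such cycles have the same class, and this class is represented by $D$ plus a potential. This corrects and extends a theorem of Mesland. For \'etale groupoids we also show that the index map of a Radon--Nikodym cocycle vanishes identically.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A continuous real cocycle $c$ on a groupoid $\G$ determines a flow on $C^{*}(\G)$ \cite{Re}. If $\HH=\ker c$ has a Haar system, the generator of the flow is a selfadjoint regular operator $D$ in a $(C^{*}(\G),C^{*}(\HH))$-bimodule $\E$. The main theorem of Mesland \cite[theorem 3.2.2]{Me} states that $(\E,D)$ is an unbounded $KK$-cycle when $c$ is \emph{exact}, meaning that $r\times c:\G\to\G^{(0)}\times\R$ is a quotient map onto its image. Bourne and Mesland \cite{BM} extended the construction to exact $\R^{n}$-valued cocycles on twisted \'etale groupoids. Related cycles have been built from circle actions satisfying the spectral subspace assumption \cite{CNNR}, from higher rank graphs \cite{PRS}, and by Masters from fissured Fell bundles \cite{Ma} (see the account in \cite{Wa}). Cocycles with values in fields of Hilbert spaces are discussed in \cite[section 3.7]{DGM}.

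In this paper we give necessary and sufficient conditions for an $\R^{n}$-valued cocycle to define a cycle on $\E$, including the case where $D$ does not have locally compact resolvent. They are phrased in terms of the \emph{singular set} $Z$, the set of points over which the map $\G/\HH\to\G^{(0)}\times\R^{n}$ induced by $r\times c$ fails to be proper.

We first show that $D$ itself gives an unbounded cycle if and only if $Z=\emptyset$, that is, if and only if $c$ is exact \emph{and $r\times c$ has closed image} (theorem \ref{thmD}). The second condition is used tacitly in the proof in \cite{Me}, and it has to be added to the statement. The gauge cocycle of $\mathcal{O}_{\infty}$ is exact, for example, but the generating isometries form an infinite orthonormal family in $\ker(D-1)$.

Our main result, theorem \ref{main}, allows $Z$ to be nonempty and does not assume exactness. We call a Kasparov operator $F$ on $\E$ \emph{aligned} with $D$ if it satisfies a strict form of the Connes--Skandalis positivity condition with respect to the bounded transform of $D$. Such an operator exists if and only if every orbit in $Z$ lies in an open half-space of $\R^{n}$, in a locally uniform way. All aligned operators define the same element of $KK_{n}(C^{*}(\G),C^{*}(\HH))$, and this element has an $\R^{n}$-equivariant unbounded representative obtained by adding a potential to $D$. The origin of $\R^{n}$ may be moved by an arbitrary continuous function on $\G^{(0)}$, and the groupoid may be twisted.

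The theorem covers all Deaconu--Renault groupoids, hence graphs with infinite emitters, and all finitely aligned higher rank graphs without sinks. For exact cocycles the class lifts the Connes--Thom class. In rank one, on a minimal groupoid with compact unit space, the half-space condition is already forced by the existence of a cycle having the sign of $D$ at high energy. Some condition is unavoidable: we exhibit an integral cocycle for which no $KK$-class, on any module, is compatible with the classes of its restrictions.

Finally we compute the index map $K_{1}(C^{*}(\G))\to\C$ that \cite{Me} attaches to the Radon--Nikodym cocycle of a quasi-invariant measure. For \'etale groupoids it is always zero (theorem \ref{vanish}).

The first two sections collect tools from $KK$-theory and groupoid theory. Cocycles enter in the third.

\section{Kasparov operators}
\subsection{Conventions}
Let $A$ and $B$ be separable $C^{*}$-algebras and $\E$ a countably generated $(A,B)$-bimodule. For adjointable operators we write $S\equiv T$ and $S\succeq T$ for equality and inequality modulo $\K(\E)$. The norm modulo $\K(\E)$ is $\|\cdot\|_{e}$, and $\{S,T\}=ST+TS$.

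A \emph{Kasparov operator} is a selfadjoint $F$ with $[F,a]\equiv 0$ and $(F^{2}-1)a\equiv0$ for all $a\in A$. An \emph{unbounded bimodule} is given by a selfadjoint regular $T$ such that $a(1+T^{2})^{-1/2}\equiv0$ for all $a$, and $[T,a]$ is bounded for $a$ in a dense $*$-subalgebra. If $\E$ is graded, $F$ and $T$ are required to be odd. The bounded transform $\bt(T)=T(1+T^{2})^{-1/2}$ is then a Kasparov operator \cite{BJ}. We use the following criterion of Connes and Skandalis.

\begin{lemma}[{\cite{CS}, \cite[17.2.7]{Bl}}]\label{CS}
Kasparov operators $F,F'$ on $\E$ with $a^{*}\{F,F'\}a\succeq0$ for all $a\in A$ define the same $KK$-class.
\end{lemma}

Fix an irreducible complex Clifford module $\gamma:\R^{n}\to\operatorname{End}(\Sp)$, graded when $n$ is even. Thus $\gamma(v)^{*}=\gamma(v)$ and $\{\gamma(v),\gamma(v')\}=2v\cdot v'$. Cycles on $\E\otimes\Sp$ define elements of $KK_{n}(A,B)$. We write $\langle v\rangle=(1+|v|^{2})^{1/2}$.

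\subsection{Asymptotic cycles}
A path of operators that satisfies Kasparov's relations in the limit can be assembled into one Kasparov operator. The device is that of Higson's proof of the technical theorem \cite{Hi}.

\begin{lemma}\label{diag}
Let $F$ be selfadjoint, and let $(P_{R})_{R\geq1}$ be a norm continuous path of selfadjoint contractions, odd in the graded case. Suppose that $\{P_{R},F\}\geq-2/R$, and that for all $a\in A$
\[\|[P_{R},a]\|_{e}\to0,\qquad \|(P_{R}^{2}-1)a\|_{e}\to0\qquad(R\to\infty).\]
Then there is a Kasparov operator $P$ with $\{P,F\}\succeq0$.
\end{lemma}
\begin{proof}
Choose $R_{m}\to\infty$ such that $Q_{m}=P_{R_{m}}$ satisfies $\|Q_{m+1}-Q_{m}\|\to0$, and let $(a_{i})$ be dense in $A$. Take an even approximate unit $0=u_{0}\leq u_{1}\leq\cdots$ for $\K(\E)$ with $u_{m+1}u_{m}=u_{m}$, quasicentral for $F$, $A$ and the $Q_{m}$. After passing to a subsequence of it, the operators $\Delta_{m}=(u_{m}-u_{m-1})^{1/2}$ satisfy, for $m\geq2$ and $i\leq m$,
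\begin{align*}
\|[\Delta_{m},x]\|&\leq2^{-m}&&\text{for }x=F,\ a_{i},\ Q_{i},\ Q_{m+1},\\
\|\Delta_{m}x\|&\leq\|x\|_{e}+2^{-m}&&\text{for }x=[Q_{m},a_{i}],\ (Q_{m}^{2}-1)a_{i}.
\end{align*}
For a bounded sequence $(x_{m})$ the sum $\Phi(x_{m})=\sum_{m}\Delta_{m}x_{m}\Delta_{m}$ converges strictly, and $\Phi$ is unital and positive. Since $\Delta_{m}\Delta_{k}=0$ for $|m-k|\geq2$, the sum is compact when $\|\Delta_{m}x_{m}\|\to0$. For $x=F$ or $x=a_{i}$ we have $x\Phi(x_{m})\equiv\Phi(xx_{m})$ and $\Phi(x_{m})x\equiv\Phi(x_{m}x)$.

Put $P=\Phi(Q_{m})$. Then $[P,a_{i}]\equiv\Phi([Q_{m},a_{i}])\equiv0$ and $\{P,F\}\succeq-\Phi(2/R_{m})\equiv0$. From $\Delta_{m}=\Delta_{m}\sum_{|k-m|\leq1}\Delta_{k}^{2}$ and the choices above we get $\|\Delta_{m}P-Q_{m}\Delta_{m}\|\to0$. So the terms $E_{m}$ of
\[P^{2}-\Phi(Q_{m}^{2})=\sum_{m}\Delta_{m}Q_{m}(\Delta_{m}P-Q_{m}\Delta_{m})\]
are compact and tend to zero. Moreover $E_{m}^{*}E_{k}=E_{m}E_{k}^{*}=0$ for $|m-k|\geq4$. The sum is therefore compact, and $(P^{2}-1)a_{i}\equiv\Phi((Q_{m}^{2}-1)a_{i})\equiv0$.
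\end{proof}

\section{Groupoids and their actions}
All spaces and groupoids are second countable, locally compact and Hausdorff. Let $\G$ be a groupoid with unit space $X$ and Haar system $\{\nu^{x}\}$, so that the domain and range maps $d,r$ are open. Put $\G_{x}=d^{-1}(x)$ and $\G^{x}=r^{-1}(x)$, and let $\nu_{x}$ be the image of $\nu^{x}$ under inversion. We fix symmetric compact sets $K_{1}\subset K_{2}\subset\cdots$ whose interiors cover $\G$.

The symbol $C^{*}$ may be read throughout as the full completion, or throughout as the reduced one. Both norms are dominated by the $I$-norm \cite{Re}. We write $A=C^{*}(\G)$.

\subsection{Kernels on a $\G$-space}\label{kernels}
Let $Y$ be a left $\G$-space, with moment map also denoted $r$. The groupoid $\G\ltimes Y$ consists of the pairs $(\xi,y)$ with $d(\xi)=r(y)$, regarded as arrows from $y$ to $\xi y$. Let $\E$ be a $C^{*}$-module with $\K(\E)=C^{*}(\G\ltimes Y)$. Both $A$ and $C_{b}(Y)$ act on $\E$, as multipliers of $C^{*}(\G\ltimes Y)$.

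The main example comes from a closed subgroupoid $\HH\supset X$ with Haar system. For $Y=\G/\HH$, the space $\G$ is an equivalence between $\G\ltimes Y$ and $\HH$. By the equivalence theorem \cite{MRW,SW}, $C_{c}(\G)$ completes to a $C^{*}(\HH)$-module $\E$ with $\K(\E)=C^{*}(\G\ltimes Y)$. Here $A$ acts by convolution and $C_{b}(Y)$ by pointwise multiplication. This is the bimodule used in \cite{Me}.

A \emph{kernel} is a bounded continuous function $k$ on $\G\ltimes Y$ that vanishes for $\xi$ outside some $K_{m}$. Convolution by $k$ is a multiplier $\Op(k)$ of $C^{*}(\G\ltimes Y)$, with
\begin{equation}\label{norm}
\|\Op(k)\|\leq\|k\|_{\infty}\sup_{x}\nu^{x}(K_{m}).
\end{equation}
Indeed, on a given element of $C_{c}(\G\ltimes Y)$ it agrees with convolution by $k(\xi,y)u(y)$ for a suitable $u\in C_{c}(Y,[0,1])$, and the right side bounds the $I$-norm of this function. For $f\in C_{c}(\G)$ and $\psi,\psi'\in C_{b}(Y)$, the operator $\psi f\psi'$ has kernel $\psi(\xi y)f(\xi)\psi'(y)$.

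\begin{lemma}\label{cpt}
If a kernel $k$ vanishes at infinity, then $\Op(k)$ is compact. If $\Op(k)$ is compact, then for all $h_{1},h_{2}\in C_{c}(\G)$ the function
\begin{equation}\label{coeff}
y\mapsto\iint\overline{h_{1}(\eta)}\,k(\eta\zeta^{-1},\zeta y)\,h_{2}(\zeta)\,d\nu_{r(y)}(\zeta)\,d\nu_{r(y)}(\eta)
\end{equation}
vanishes at infinity on $Y$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{norm}. Let $\lambda_{y}$ be the regular representation of $\G\ltimes Y$ on $L^{2}(\G_{r(y)},\nu_{r(y)})$, extended to multipliers. The functionals $\omega_{y}(T)=\langle h_{1},\lambda_{y}(T)h_{2}\rangle$ are uniformly bounded, and $\omega_{y}(\Op(k))$ is the integral in \eqref{coeff}. For $k\in C_{c}(\G\ltimes Y)$ this integral has compact support in $y$. By density, $\omega_{y}(T)$ vanishes at infinity for every compact $T$.
\end{proof}

We write $y_{i}\to\infty$ if the sequence eventually leaves every compact subset of $Y$. It is \emph{escaping} if in addition the $r(y_{i})$ stay in a compact subset of $X$. If $\psi\in C_{b}(Y)$ tends to zero along all escaping sequences, then $a\psi\equiv0$ for all $a\in A$, by lemma \ref{cpt}. A function $\ell$ on $Y$ has \emph{bounded displacement} if, for each $m$, the difference $\ell(\xi y)-\ell(y)$ is bounded for $\xi\in K_{m}$.

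\begin{lemma}\label{ell}
Let $\ell:Y\to\R^{n}$ be continuous with bounded displacement. Then $\gamma(\ell)$ is selfadjoint and regular in $\E\otimes\Sp$, and has bounded commutators with $C_{c}(\G)$. If $|\ell|\to\infty$ along all escaping sequences, it defines an unbounded bimodule.
\end{lemma}
\begin{proof}
The operator is symmetric on $C_{c}(Y)\E\otimes\Sp$, and $\gamma(\ell)\pm i$ map this dense submodule onto itself. So its closure is selfadjoint and regular. The submodule is preserved by $f\in C_{c}(\G)$, and $[\gamma(\ell),f]$ has the bounded kernel $f(\xi)\gamma(\ell(\xi y)-\ell(y))$. Under the last hypothesis, $\langle\ell\rangle^{-1}$ tends to zero along escaping sequences.
\end{proof}

\subsection{Approximate units and slowly growing functions}
The next lemma is a local version of the approximate units in \cite{Re} and \cite{MRW}.

\begin{lemma}\label{frame}
Let $O\subset\G$ be open, and let $g\in C_{c}(X,[0,1])$ be supported in $d(O)$. There is a net of finite sums $e_{\alpha}=\sum_{i}f_{i}^{*}*f_{i}$ with $f_{i}\in C_{c}(O)$, such that $\|e_{\alpha}\|\leq1$ and $e_{\alpha}a\to ga$ for all $a\in A$.
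\end{lemma}
\begin{proof}
Choose $h\geq0$ in $C_{c}(O)$ with $\nu_{x}(h)>0$ on $\supp g$. After multiplying $h$ by a function of $d$, we have $\nu_{x}(h)=g(x)$ for all $x$. Given a neighbourhood $N$ of $X$ in $\G$, use a partition of unity to write $h=\sum h_{i}$ with $h_{i}\geq0$ and $(\supp h_{i})^{-1}\supp h_{i}\subset N$. Put $m_{i}(\xi)=\nu^{r(\xi)}(h_{i})$ and $f_{i}=h_{i}(\epsilon+m_{i})^{-1/2}$.

The function $e=\sum f_{i}^{*}*f_{i}$ is nonnegative and selfadjoint, with support in $N\cap(\supp h)^{-1}\supp h$. By invariance of the Haar system,
\[\nu^{x}(e)=\sum_{i}\int f_{i}(\xi)\,\nu^{r(\xi)}(f_{i})\,d\nu_{x}(\xi)=\sum_{i}\int\frac{h_{i}m_{i}}{\epsilon+m_{i}}\,d\nu_{x}.\]
As $\epsilon\downarrow0$ this increases to $g(x)$, uniformly by Dini's theorem. In particular $\|e\|_{I}\leq1$. For $f\in C_{c}(\G)$ and $x=r(\eta)$ we have
\[(e*f-gf)(\eta)=\int e(\xi)\big(f(\xi^{-1}\eta)-f(\eta)\big)\,d\nu^{x}(\xi)+\big(\nu^{x}(e)-g(x)\big)f(\eta).\]
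This function is supported in a fixed compact set. It is uniformly small if first $N$ and then $\epsilon$ is taken small.
\end{proof}

We also need a commutative form of the construction by which Baaj and Julg \cite{BJ} lift bounded cycles to unbounded ones.

\begin{lemma}\label{slow}
Let $C_{1},C_{2},\dots$ be compact subsets of a $\G$-space $Y$. There is a proper continuous $w:Y\to[1,\infty)$ with $w\leq m$ on $C_{m}$, such that $w_{k}=\max(w,k+2)$ satisfies
\[|w_{k}(\xi y)-w_{k}(y)|\leq2\qquad(\xi\in K_{k}).\]
In particular $w$ has bounded displacement.
\end{lemma}
\begin{proof}
Choose compact sets $L_{m}\supset C_{m}$ covering $Y$, with $L_{m}\cup K_{m}L_{m}$ in the interior of $L_{m+1}$. Choose $u_{m}\in C_{c}(Y,[0,1])$ equal to $1$ on $L_{m}$ and to $0$ off $L_{m+1}$, and put $w=1+\sum_{m}(1-u_{m})$. Then $w\leq m$ on $L_{m}$ and $w\geq m$ off $L_{m}$.

Let $\xi\in K_{k}$. If $y\in L_{k+1}$, then $w(y)$ and $w(\xi y)$ are at most $k+2$. Otherwise $y\in L_{m+1}\setminus L_{m}$ for some $m>k$. Then $\xi y\in L_{m+2}\setminus L_{m-1}$, so $|w(\xi y)-w(y)|\leq2$.
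\end{proof}

Apply this to $Y=\G$ and $C_{m}=K_{m}$, and let $\kappa_{m}(\xi)$ be the positive part of $1-(w_{m}(\xi^{-1})-m-2)/(2m^{2})$. We obtain functions $\kappa_{m}\in C_{c}(\G,[0,1])$ with
\begin{equation}\label{kappa}
\kappa_{m}=1\text{ on }K_{m},\qquad|\kappa_{m}(\xi\eta)-\kappa_{m}(\xi)|\leq m^{-2}\quad(\eta\in K_{m}).
\end{equation}

\section{Cocycles and $KK$-classes}
\subsection{The singular set}
Let $c:\G\to\R^{n}$ be a continuous homomorphism. We assume that it is \emph{regular}, that is, $\HH=\ker c$ has a Haar system. This is needed for $C^{*}(\HH)$ to be defined. Let $Y=\G/\HH$ and $\E$ be as in section \ref{kernels}. The groupoid acts on $\Omega=X\times\R^{n}$ by
\[\xi\,(d(\xi),t)=(r(\xi),t+c(\xi)),\]
and $r\times c$ induces a continuous equivariant injection $j:Y\to\Omega$. Functions on $\Omega$ are regarded as functions on $Y$, and so as operators, by composition with $j$.

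The operator studied in \cite{Me,BM} is $D=\gamma(c)$. The group $\R^{n}$ acts on $A$ and on $\E$ by multiplication by $e^{is\cdot c}$, and trivially on $C^{*}(\HH)$. Every operator $\gamma(\ell)$ commutes with this action, so the bimodules of lemma \ref{ell} are $\R^{n}$-equivariant.

\begin{definition}
The \emph{singular set} $Z\subset\Omega$ consists of the limits of the convergent sequences $j(y_{i})$ with $y_{i}\to\infty$ in $Y$.
\end{definition}

\begin{lemma}\label{Z}
The set $Z$ is closed and invariant, and $\overline{j(Y)}=j(Y)\cup Z$. Compact subsets of $\Omega\setminus Z$ have compact preimage under $j$. The cocycle is exact if and only if $Z\cap j(Y)=\emptyset$.
\end{lemma}
\begin{proof}
Closedness follows from a diagonal argument. Suppose that $y_{i}\to\infty$, $j(y_{i})\to z=(x,t)$ and $\xi\in\G_{x}$. As $d$ is open, along a subsequence there are $\xi_{i}\to\xi$ with $d(\xi_{i})=r(y_{i})$. Then $\xi_{i}y_{i}\to\infty$ and $j(\xi_{i}y_{i})\to\xi z$, so $Z$ is invariant.

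If $j(y_{i})$ converges to a point outside $Z$, every subsequence of $(y_{i})$ has a convergent subsequence. This proves the statements on the closure and on preimages. Since $j$ is injective, it also shows that $j$ is a homeomorphism onto its image when $Z\cap j(Y)=\emptyset$. The converse is clear, and exactness means precisely that $j$ is a homeomorphism onto its image.
\end{proof}

A function $k\in C_{0}(\G\times\R^{n})$ that vanishes for $\xi$ outside a compact set defines the kernel $k(\xi,c(y))$. We denote its operator by $\Op(k)$ as well.

\begin{lemma}\label{detect}
For such $k$, the operator $\Op(k)$ is compact if and only if $k(\xi,t)=0$ whenever $(d(\xi),t)\in Z$.
\end{lemma}
\begin{proof}
Suppose $k$ vanishes as stated. For $\epsilon>0$ the set $\{(d(\xi),t):|k(\xi,t)|\geq\epsilon\}$ is compact and misses $Z$, so it has compact preimage in $Y$. Thus the kernel vanishes at infinity.

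Conversely, suppose $\Op(k)$ is compact, and let $y_{i}\to\infty$ with $j(y_{i})\to(x,t)$. By continuity of the Haar system and lemma \ref{cpt},
\[\iint\overline{h_{1}(\eta)}\,k(\eta\zeta^{-1},t+c(\zeta))\,h_{2}(\zeta)\,d\nu_{x}(\zeta)\,d\nu_{x}(\eta)=0\]
for all $h_{1},h_{2}\in C_{c}(\G)$. As $\nu_{x}$ has full support, $k(\eta\zeta^{-1},t+c(\zeta))=0$ for all $\eta,\zeta\in\G_{x}$. Take $\zeta=x$.
\end{proof}

\begin{theorem}\label{thmD}
For a regular cocycle $c:\G\to\R^{n}$ the following are equivalent:
\begin{enumerate}
\item $(\E\otimes\Sp,D)$ is an unbounded $(C^{*}(\G),C^{*}(\HH))$-bimodule;
\item $Z=\emptyset$;
\item $c$ is exact and $(r\times c)(\G)$ is closed in $X\times\R^{n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By lemma \ref{ell}, (1) holds if and only if $f(1+D^{2})^{-1/2}=\Op(f(\xi)\langle t\rangle^{-1})$ is compact for all $f\in C_{c}(\G)$. By lemma \ref{detect} this is equivalent to (2). Lemma \ref{Z} gives the equivalence of (2) and (3).
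\end{proof}

\subsection{Half-spaces and positivity}
Fix a continuous function $b:X\to\R^{n}$, which serves as an origin in each fibre of $\Omega$. The basic case is $b=0$. Put
\[p(x,t)=t-b(x),\qquad D_{b}=\gamma(p),\qquad\sigma=\bt(D_{b})=\gamma(p/\langle p\rangle).\]
The function $p$ has bounded displacement, and $D_{b}$ is a locally bounded perturbation of $D$.

\begin{definition}\label{half}
The pair $(c,b)$ satisfies the \emph{half-space condition} if there is a continuous $\delta:\Omega\to(0,1]$ with the following property. For each $\G$-orbit in $Z$ there is a unit vector $v\in\R^{n}$ such that $v\cdot p\geq\delta$ on that orbit.
\end{definition}

No continuity is required of $v$ as a function of the orbit.

\begin{definition}\label{aligned}
A Kasparov operator $F$ on $\E\otimes\Sp$ is \emph{aligned} with $D_{b}$ if there is a continuous $\delta:\Omega\to(0,1]$ such that
\[a^{*}\{F,\sigma\}a\succeq a^{*}\delta a\qquad\text{for all }a\in A.\]
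\end{definition}

Here $F$ need not be equivariant, nor a multiplication operator. If $Z=\emptyset$, then any $\delta\in C_{0}(\Omega)$ has $a^{*}\delta a\equiv0$, and $a(\sigma-\bt(D))\equiv0$, both by lemma \ref{detect}. In that case alignment is just the hypothesis of lemma \ref{CS} for $F$ and $\bt(D)$, and $\bt(D)$ is itself aligned.

The two definitions are linked by the fact that positivity propagates along orbits. For an open set $U\subset\Omega$, let $\mathcal{R}(U)$ consist of the operators $\Op(k)$, where $k\in C_{c}(\G\times\R^{n})$ and $(r(\xi),t+c(\xi))\in U$ for all $(\xi,t)\in\supp k$. Each $T\in\mathcal{R}(U)$ has the following properties.
\begin{itemize}
\item $T=\psi T$ for some $\psi\in C_{c}(U,[0,1])$.
\item If $O\subset\G$ is open, $OU\subset U'$ and $f\in C_{c}(O)$, then $fT\in\mathcal{R}(U')$.
\item $T$ lies in the closed span of $A\cdot C_{b}(Y)$. This follows from \eqref{norm}, on approximating $k$ by sums of products $f(\xi)g(t)$.
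\end{itemize}
A selfadjoint operator $S$ is \emph{positive near} $z\in\Omega$ if $z$ has an open neighbourhood $U$ with $T^{*}ST\succeq0$ for all $T\in\mathcal{R}(U)$. These operators form a convex cone that contains the positive operators.

\begin{lemma}\label{transport}
\begin{enumerate}
\item A real scalar that is positive near a point of $Z$ is nonnegative.
\item Let $S=S^{*}$ satisfy $[S,a]\equiv0$ for all $a\in A$. If $S$ is positive near $\xi z$, then $S$ is positive near $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ meets $Z$, then $\mathcal{R}(U)$ contains a noncompact operator by lemma \ref{detect}. This gives (1).

For (2), let $U'$ be a neighbourhood of $\xi z$ as in the definition. Choose open sets $O\ni\xi$ and $U\ni z$ with $OU\subset U'$. After shrinking $U$, there is $g\in C_{c}(d(O),[0,1])$ with $g(x)=1$ for all $(x,t)\in U$. Let $e_{\alpha}$ be given by lemma \ref{frame}. For $T\in\mathcal{R}(U)$ we have $e_{\alpha}T\to gT=T$ in norm, and
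\[T^{*}Se_{\alpha}T\equiv\sum_{i}(f_{i}T)^{*}S(f_{i}T)\succeq0.\]
Hence $T^{*}ST\succeq0$.
\end{proof}

\subsection{The class of a cocycle}
We can now prove the main result.

\begin{theorem}\label{main}
Let $c:\G\to\R^{n}$ be a regular cocycle and $b:X\to\R^{n}$ a continuous function. The following are equivalent:
\begin{enumerate}
\item $(c,b)$ satisfies the half-space condition;
\item some Kasparov operator on $\E\otimes\Sp$ is aligned with $D_{b}$;
\item there is a continuous $V:\G/\HH\to\R^{n}$ such that $D+\gamma(V)=\gamma(c+V)$ has bounded commutators with $C_{c}(\G)$ and defines an $\R^{n}$-equivariant unbounded bimodule, whose bounded transform is aligned with $D_{b}$.
\end{enumerate}
In this case all Kasparov operators aligned with $D_{b}$ define the same class
\[[c;b]\in KK_{n}(C^{*}(\G),C^{*}(\HH)).\]
If $Z=\emptyset$, the conditions hold for every $b$, and $[c;b]$ is the class of $D$.
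\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(2) is trivial, and the last sentence follows from the remarks after definition \ref{aligned}.

\medskip
\emph{Proof of} (2)$\Rightarrow$(1). Let $F$ and $\delta$ be as in definition \ref{aligned}, and put $s=p/\langle p\rangle$ and $M=2\|F\|+1$. For $u\in\R^{n}$ the operator $S(u)=\{F,\gamma(u)\}$ is linear in $u$, has compact commutators with $A$, and has norm at most $M|u|$.

Let $z'\in\Omega$ and $\epsilon>0$. Inserting an approximate unit of $A$ shows that $T^{*}(\{F,\sigma\}-\delta)T\succeq0$ for all $T\in\mathcal{R}(\Omega)$. If $\psi$ is supported in a small neighbourhood of $z'$ and $0\leq\psi\leq1$, then $(\sigma-\gamma(s(z')))\psi$ and $(\delta-\delta(z'))\psi$ have small norm. Therefore
\[S(s(z'))-\delta(z')+\epsilon\]
is positive near $z'$. By lemma \ref{transport}(2) it is positive near every point of the orbit of $z'$.

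Now let $z\in Z$, let $z_{1},\dots,z_{k}$ lie in its orbit, and let $\lambda_{i}\geq0$ have sum $1$. The scalar $M|\sum\lambda_{i}s(z_{i})|-\sum\lambda_{i}\delta(z_{i})+\epsilon$ dominates a convex combination of the operators above, so it is positive near $z$. By lemma \ref{transport}(1), and since $\epsilon$ is arbitrary,
\[\max_{|v|\leq1}\ \sum_{i}\lambda_{i}\big(Mv\cdot s(z_{i})-\delta(z_{i})\big)\geq0.\]
The minimax theorem gives one $v$ in the unit ball with $Mv\cdot s(z_{i})\geq\delta(z_{i})$ for all $i$. By compactness of the ball, one $v$ works for the whole orbit. Then $v\neq0$, and $(v/|v|)\cdot p\geq\delta/M$ on the orbit.

\medskip
\emph{Proof of} (1)$\Rightarrow$(3). Let $\delta$ be as in definition \ref{half}. The vectors $v$ are invariant but need not be continuous. We trade them for a continuous vector field on $Y$ that is invariant at infinity.

\emph{Step 1: almost invariant vector fields on $\Omega$.} For $z=(x,t)\in\Omega$ and $|v|\leq1$ put
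\[E(z,v)=\frac{(\delta(z)-v\cdot p(z))_{+}}{\delta(z)+|p(z)|},\qquad J_{m}(z,v)=|v|^{2}+m\sup_{\xi\in\G_{x}}\kappa_{m}(\xi)E(\xi z,v).\]
The function $E$ takes values in $[0,1]$ and is convex in $v$. The function $J_{m}$ is upper semicontinuous because $\kappa_{m}$ has compact support, and lower semicontinuous because $d$ is open. Also $J_{m}(z,v)-|v|^{2}$ is convex in $v$. So $J_{m}(z,\cdot)$ has a unique minimiser $v_{m}(z)$ on the unit ball, which depends continuously on $z$, and
\[J_{m}(z,v)\geq J_{m}(z,v_{m}(z))+|v-v_{m}(z)|^{2}.\]
By \eqref{kappa}, $|J_{m}(\eta z,v)-J_{m}(z,v)|\leq1/m$ for $\eta\in K_{m}$. Adding the displayed inequalities at $(z,v_{m}(\eta z))$ and $(\eta z,v_{m}(z))$ gives
\begin{equation}\label{almostinv}
|v_{m}(\eta z)-v_{m}(z)|^{2}\leq1/m\qquad(\eta\in K_{m}).
\end{equation}
For $z\in Z$, the half-space condition provides $v$ with $J_{m}(z,v)=1$. Hence
\begin{equation}\label{almostpos}
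E(z,v_{m}(z))\leq1/m\qquad(z=(x,t)\in Z,\ x\in K_{m}).
\end{equation}

\emph{Step 2: a vector field on $Y$.} By \eqref{almostpos}, the compact set
\[\{z=(x,t):x\in K_{m},\ |t|\leq m,\ E(z,v_{m}(z))\geq2/m\}\]
misses $Z$, so its preimage $C_{m}\subset Y$ is compact. Let $\rho$ be the square root of the function that lemma \ref{slow} attaches to these sets. As $\rho^{2}$ is proper and has bounded displacement, $\rho(\xi y)-\rho(y)\to0$ as $y\to\infty$, uniformly for $\xi$ in compact sets.

Define $v_{\theta}$ for real $\theta\geq1$ by linear interpolation between consecutive integers, so that $v_{\theta}$ is $2$-Lipschitz in $\theta$. Put $\phi(y)=v_{\rho(y)}(j(y))$. Then $\phi$ is continuous, $|\phi|\leq1$, and:
\begin{itemize}
\item[(a)] $\phi(\xi y)-\phi(y)\to0$ as $y\to\infty$, uniformly for $\xi$ in compact sets;
\item[(b)] for each compact $C\subset\Omega$, we have $\phi\cdot p\geq\delta/2$ on $j^{-1}(C)$ outside a compact subset of $Y$.
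\end{itemize}
Statement (a) follows from \eqref{almostinv}. For (b), let $j(y)\in C$ and $m\leq\rho(y)\leq m+1$ with $m$ large. Then $\rho(y)^{2}>m+1$, so $y\notin C_{m}\cup C_{m+1}$. By convexity $E(j(y),\phi(y))\leq2/m$. This suffices, because on $C$ the function $p$ is bounded and $\delta$ is bounded away from zero.

\emph{Step 3: the potential.} By (a) and (b) there are compact sets $C_{m}'\subset Y$ such that every $y\notin C_{m}'$ satisfies
\begin{align}
|\phi(\xi y)-\phi(y)|&\leq1/m&&\text{if }\xi\in K_{m},\label{s1}\\
\phi(y)\cdot p(y)&\geq\delta(y)/2&&\text{if }r(y)\in K_{m}\text{ and }|p(y)|\leq2m+2.\label{s2}
\end{align}
Let $w$ be the function of lemma \ref{slow} for these sets. Then \eqref{s1} and \eqref{s2} hold whenever $m<w(y)\leq m+1$. Put
\[V=w\phi-b,\qquad\ell=c+V=p+w\phi.\]
For $\xi\in K_{k}$, the quantity $w(y)|\phi(\xi y)-\phi(y)|$ is at most $2$ if $w(y)>k$, by \eqref{s1}, and at most $2k$ otherwise. Since $p$ and $w$ have bounded displacement, so does $\ell$.

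Let $(y_{i})$ be escaping. For large $i$, at the point $y_{i}$ either $|p|\geq2w$ or \eqref{s2} applies. Thus
\begin{equation}\label{cases}
\ell\cdot p\geq\tfrac12|p|^{2}\ \text{ if }|p|\geq2w,\qquad\ell\cdot p\geq|p|^{2}+\tfrac12w\delta\ \text{ if }|p|\leq2w.
\end{equation}
Consider the bounded scalar functions
\[q=\{\bt(\gamma(\ell)),\sigma\}=\frac{2\,\ell\cdot p}{\langle\ell\rangle\langle p\rangle},\qquad\delta'=\frac{\delta}{2\langle p\rangle}.\]
We claim that
\begin{equation}\label{claim}
|\ell|\to\infty\quad\text{and}\quad(\delta'-q)_{+}\to0\quad\text{along every escaping sequence.}
\end{equation}
By passing to subsequences, it is enough to treat two cases. If $|p(y_{i})|\to\infty$, then eventually $|\ell|\geq|p|/2$ and $q\geq0$ by \eqref{cases}, while $\delta'\to0$. If $p(y_{i})$ is bounded, then $\delta(y_{i})$ is bounded away from zero and $w(y_{i})\to\infty$. The second inequality in \eqref{cases} gives $|\ell|\to\infty$. Eventually $\langle\ell\rangle\leq2w$, and the same inequality gives $q\geq\delta'$.

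By \eqref{claim} and lemma \ref{ell}, $\gamma(\ell)$ defines an equivariant unbounded bimodule. Also $a^{*}(\delta'-q)_{+}a\equiv0$, so $a^{*}qa\succeq a^{*}\delta'a$. This proves (3).

\medskip
\emph{Uniqueness of the class.} Let $F_{0}$ and $F_{1}$ be aligned with $D_{b}$. Taking a minimum, we may use the same $\delta$ for both. On the $(A,C([0,1],C^{*}(\HH)))$-bimodule $C([0,1],\E\otimes\Sp)$, let $F$ be the linear path from $F_{0}$ to $F_{1}$. Then $[F,a]\equiv0$ and $a^{*}\{F,\sigma\}a\succeq a^{*}\delta a$. We use lemma \ref{diag} to replace $F$ by a Kasparov operator.

For $R\geq1$ put $p_{R}=R\,p\,(R^{4}+|p|^{2})^{-1/2}$. This is bounded by $R$, continuous in $R$ for the supremum norm, and $1/R$-Lipschitz as a function of $p$. By \eqref{norm}, $\|[\gamma(p_{R}),f]\|\leq C_{f}/R$ for $f\in C_{c}(\G)$. Choose a continuous function $\lambda(R)\geq R^{2}$ such that $\lambda(R)\delta\geq R$ on the compact set $\{x\in K_{\lceil R\rceil},\ |p|\leq R^{2}\}$. Put
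\[T_{R}=\lambda(R)F+\gamma(p_{R}),\qquad P_{R}=\bt(T_{R}).\]
Since $P_{R}T_{R}\geq0$ and $\|T_{R}/\lambda(R)-F\|\leq1/R$, we have $\{P_{R},F\}\geq-2/R$.

The derivative of the function $\bt$ has integrable Fourier transform. Hence $\|[\bt(T),a]\|\leq C\|[T,a]\|$ for selfadjoint $T$ in any $C^{*}$-algebra, with a universal constant $C$. As $\|[T_{R},f]\|_{e}\leq C_{f}/R$, it follows that $\|[P_{R},f]\|_{e}\to0$.

The function $\{\gamma(p_{R}),\sigma\}=2p_{R}\cdot p/\langle p\rangle$ is nonnegative, and it is at least $R$ where $|p|\geq R^{2}$. So $\lambda(R)\delta+\{\gamma(p_{R}),\sigma\}\geq R$ at all points with $x\in K_{\lceil R\rceil}$. Once $r(\supp f)\subset K_{\lceil R\rceil}$, this gives
\[f^{*}\{T_{R},\sigma\}f\succeq Rf^{*}f.\]
With $Q=(T_{R}+i)^{-1}$ we obtain
\[R\|fQ\|_{e}^{2}\leq2\|T_{R}fQ\|_{e}\|\sigma fQ\|\leq2(\|f\|+C_{f}/R)\|f\|.\]
Therefore $\|f(1-P_{R}^{2})\|_{e}=\|fQQ^{*}\|_{e}\to0$.

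By density both limits hold for all elements of $A$. Lemma \ref{diag} yields a Kasparov operator $P$ on $C([0,1],\E\otimes\Sp)$ with $\{P,F\}\succeq0$. It is a homotopy between $P(0)$ and $P(1)$, and by lemma \ref{CS} these have the classes of $F_{0}$ and $F_{1}$.
\end{proof}

Theorems \ref{thmD} and \ref{main} remain true for a twist $\mathbb{T}\times X\to\Sigma\to\G$. The pullback of $c$ to $\Sigma$ has the same $Y$ and $Z$. The twisted algebra and module are the direct summands of degree one, for the central circle, of those of $\Sigma$. The constructions above restrict to this summand, and the proofs of lemma \ref{transport}(2) and of uniqueness apply to it unchanged. For theorem \ref{thmD} and lemma \ref{transport}(1) one takes kernels of degree one, whose operators vanish on the other summands.

The proof of theorem \ref{main} uses only that $Y$ is a $\G$-space with a continuous equivariant map $j$ to $\Omega$, and that $\K(\E)=C^{*}(\G\ltimes Y)$. This allows us to identify the class. For $Y=\Omega$, the operator $\gamma(t)$ on $C^{*}(\G\ltimes\Omega)\cong A\rtimes\R^{n}$ defines the \emph{Thom class} in $KK_{n}(A,A\rtimes\R^{n})$; compare \cite{Co,FS}. If $c$ is exact, then $\G/\HH$ is an open invariant subset of $W=\overline{j(\G/\HH)}$. So $C^{*}(\HH)$ is Morita equivalent to an ideal in the quotient $C^{*}(\G\ltimes W)$ of $A\rtimes\R^{n}$.

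\begin{corollary}
If $c$ is exact and $(c,b)$ satisfies the half-space condition, then $[c;b]$ and the Thom class have the same image in $KK_{n}(A,C^{*}(\G\ltimes W))$.
\end{corollary}
\begin{proof}
Let $Y'=(W\times[0,1])\setminus(Z\times\{1\})$. The singular set of the projection $Y'\to\Omega$ is contained in $Z$. So there is a function $\ell$ on $Y'$ that has bounded displacement and satisfies \eqref{claim}. Since $C^{*}(\G\ltimes Y')$ is an ideal in $C([0,1],C^{*}(\G\ltimes W))$, the operator $\gamma(\ell)$ defines a homotopy. Its ends are given by the restrictions of $\ell$ to the closed subsets $W\times\{0\}$ and $(\G/\HH)\times\{1\}$. These restrictions still satisfy \eqref{claim}. By uniqueness they represent the images of the Thom class and of $[c;b]$.
\end{proof}

\subsection{Real cocycles}
For $n=1$ the half-space condition says that $p$ has no zero on $Z$ and has constant sign on each orbit in $Z$. Indeed, $\delta$ can then be taken to be an extension of $\min(1,|p|)$ from $Z$. Choose a continuous $\theta:\Omega\to[0,1]$ that is $0$ on $\{p=0\}$ and $1$ on $Z\cup\{|p|\geq1\}$, and put $\chi=\theta\sgn p$.

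\begin{proposition}\label{chi}
If $n=1$ and $(c,b)$ satisfies the half-space condition, then multiplication by $\chi$ is a Kasparov operator representing $[c;b]$.
\end{proposition}
\begin{proof}
For $f\in C_{c}(\G)$, the kernels of $[\chi,f]$ and $(1-\chi^{2})f$ come from $C_{c}(\G\times\R)$ and vanish over $Z$. So these operators are compact by lemma \ref{detect}. The function $2\chi\sigma$ is nonnegative, and strictly positive on $Z$. Choose $\delta_{0}\geq0$ in $C_{0}(\Omega)$ with zero set $Z$. Then $f\delta_{0}\equiv0$, so $\chi$ is aligned, with $\delta=\min(1,2\chi\sigma+\delta_{0})$.
\end{proof}

Alignment constrains $F$ at all energies. For a compact unit space, a constraint at high energy already forces the half-space condition.

\begin{proposition}\label{high}
Let $X$ be compact and $c:\G\to\R$ regular. Suppose that $\G$ is minimal, or that $c$ is unbounded on every $\G_{x}$. The following are equivalent:
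\begin{enumerate}
\item $(c,b)$ satisfies the half-space condition for some $b$;
\item there are a Kasparov operator $F$ on $\E$ and $\epsilon,N>0$ such that, for both signs, $\psi(D)(\pm F-\epsilon)\psi(D)\succeq0$ for all real $\psi\in C_{c}(\{\pm t>N\})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given (1), take $F=\chi$. Now assume (2). If $c$ is bounded, a large constant $b$ gives (1). If $\G$ is minimal and $|c|\leq M$ on some $\G_{x}$, then the open set $d(\{|c|>2M\})$ misses the dense orbit of $x$, so $c$ is bounded. We may therefore assume that $c$ is unbounded on every $\G_{x}$.

The saturations $U_{\pm}$ of $\{\pm t>N\}$ are then open sets that cover $\Omega$. By lemma \ref{transport}(2), $\pm F-\epsilon$ is positive near each point of $U_{\pm}$. So $-2\epsilon$ is positive near each point of $U_{+}\cap U_{-}$, and this set misses $Z$. Thus $Z$ is the disjoint union of the closed invariant sets $Z_{\pm}=Z\setminus U_{\mp}$, and $\pm t\geq-N$ on $Z_{\pm}$.

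If $(x,t)\in Z_{\pm}$, then $\pm c$ is bounded below on $\G_{x}$. Hence $Z_{+}$ and $Z_{-}$ have disjoint images in $X$. Choose a continuous $b:X\to[-N-1,N+1]$ that equals $\mp(N+1)$ on the compact image of $Z_{\pm}\cap\{|t|\leq N+1\}$. Then $\pm(t-b(x))>0$ on $Z_{\pm}$.
\end{proof}

\subsection{The index map of a quasi-invariant measure}
Let $\G$ be \'etale and $c:\G\to\R$ regular. The restriction of $r$ to $\HH$ is open, so $\HH$ is open in $\G$. We use counting measures on both groupoids. For a finite measure $\mu$ on $X$ put $\nu^{\mu}=\int\nu^{x}d\mu(x)$ and $\nu_{\mu}=\int\nu_{x}\,d\mu(x)$, and suppose that
\begin{equation}\label{conformal}
\nu^{\mu}=e^{\beta c}\nu_{\mu}
\end{equation}
for some $\beta\in\R$. Then $\tau(f)=\int_{X}f\,d\mu$ is a trace on $C^{*}(\HH)$. If $(c,b)$ satisfies the half-space condition, we obtain
\[\Ind_{\mu}:K_{1}(C^{*}(\G))\to\R,\qquad\Ind_{\mu}[u]=\tau_{*}([u]\otimes[c;b]).\]
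For $\beta=1$ and $Z=\emptyset$ this is the map of \cite[corollary 3.3.7]{Me}. For $\beta=0$ it can be nonzero, as $\G=\Z$ shows.

\begin{theorem}\label{vanish}
If $\beta\neq0$, then $\Ind_{\mu}=0$.
\end{theorem}
\begin{proof}
The map $r:Y\to X$ is a local homeomorphism, so
\[\int g\,d\hat\mu=\int_{X}\sum_{r(y)=x}g(y)e^{-\beta c(y)}\,d\mu(x)\]
defines a Radon measure on $Y$. By \eqref{conformal} it is invariant under $\G\ltimes Y$. Let $\mathcal{N}$ be the von Neumann algebra of this measured groupoid, with its semifinite trace $\hat\tau$. It contains $L^{\infty}(Y,\hat\mu)$, and invariant sets give central projections. The regular representation maps $C^{*}(\G\ltimes Y)$ into the $\hat\tau$-compact operators.

The clopen subset $X\subset Y$ cuts out the full corner $C^{*}(\HH)$ of $C^{*}(\G\ltimes Y)$, and $\hat\tau$ restricts to $\tau$ there. Represent a $K_{1}$-class by an invertible $u\in1+M_{k}(C_{c}(\G))$, and put $\Pi=(1+\chi)/2$. By proposition \ref{chi} and naturality of the boundary map (see \cite{KNR}), $\Ind_{\mu}[u]$ is, up to sign, the Breuer index of
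\[T=1+\Pi(u-1)\in M_{k}(\mathcal{N}).\]

Let $Y_{0}=j^{-1}(Z)$. For $m\geq1$ let $Y_{m}$ be the set of $y\notin Y_{0}$ such that $|c(y')-c(y)|\geq1/m$ for all $y'\neq y$ with $r(y')=r(y)$. These are invariant Borel sets. The $Y_{m}$ increase to $Y\setminus Y_{0}$, because the fibres of $r$ are discrete, $j$ is injective, and $j$ is proper over $\Omega\setminus Z$. On $Y_{0}$ the operator $\Pi$ is a central projection, so $T$ is invertible there. By normality of $\hat\tau$, it remains to show that $T$ has index zero on each $Y_{m}$. We restrict all operators to $Y_{m}$.

Let $K$ be the support of $u-1$, and put $C=r(K)\cup d(K)$ and $R=\max_{K}|c|$. For $s\in\R$, the set $B_{s}=\{y\in Y_{m}:r(y)\in C,\ |c(y)-s|\leq R\}$ satisfies
\[\hat\mu(B_{s})\leq\mu(C)(2Rm+1)e^{|\beta|R-\beta s}.\]
Let $\Pi_{s}$ be the indicator function of $\{c\geq s\}$. Then $[u,\Pi_{s}]=[u,\Pi_{s}]1_{B_{s}}$, and likewise for $u^{*}$. Over $C$, the function $\Pi-\Pi_{s}$ is supported in a set of finite measure. So $T$ is a $\hat\tau$-compact perturbation of $T_{s}=\Pi_{s}u\Pi_{s}+1-\Pi_{s}$.

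If $T_{s}\zeta=0$, then $[u,\Pi_{s}]\zeta=u\zeta$. Hence $1_{B_{s}}$ is injective on $\ker T_{s}$, and the projection onto this kernel has trace at most $k\hat\mu(B_{s})$. The same holds for $T_{s}^{*}$. So the index of $T$ is at most $k\hat\mu(B_{s})$ in absolute value, for every $s$. Let $\beta s\to+\infty$.
\end{proof}

\subsection{Integral cocycles}
Let $c:\G\to\Z^{n}$ be a continuous cocycle. Then $\HH$ is open and $r\times c:\G\to X\times\Z^{n}$ is an open map. So $c$ is regular and exact, and $Z=\overline{j(Y)}\setminus j(Y)$. By theorem \ref{thmD}, $D$ is an unbounded cycle precisely when all the open sets $r(c^{-1}(t))$ are closed. For \'etale $\G$ and $n=1$ this is the spectral subspace assumption of \cite{CNNR}. Theorem \ref{main} does not need it.

\begin{corollary}\label{box}
If each $c(\G^{x})$ is a product of intervals in $\Z$, then $(c,0)$ satisfies the half-space condition.
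\end{corollary}
\begin{proof}
If $(x,t)\in Z$, then $t\in\Z^{n}\setminus c(\G^{x})$, and the orbit of $(x,t)$ projects onto $t-c(\G^{x})$. Some coordinate is therefore $\geq1$ on the whole orbit, or $\leq-1$ on the whole orbit. Take $\delta=1$.
\end{proof}

This applies to the Deaconu--Renault groupoid of any partially defined local homeomorphism $\varphi$ \cite{Re2}. If $\varphi^{k}x=\varphi^{l}y$, the groupoid contains $(x,i,\varphi^{i}x)$ for $0\leq i\leq k$ and $(x,k-i,\varphi^{l-i}y)$ for $0\leq i\leq l$. So $c(\G^{x})$ is an interval. In this semi-saturated case the bounded cycle $\sgn D$ of proposition \ref{chi} is not new: it corresponds to the Toeplitz extensions of Exel \cite{Ex} and Pimsner \cite{Pi}.

The corollary also applies to the boundary path groupoid \cite{FMY} of a finitely aligned graph of rank $n$ in which every vertex is the source of paths of all degrees. There $c(\G^{x})=\{t\in\Z^{n}:t\leq\deg x\}$. This gives a gauge class of the kind studied in \cite{PRS}, with no local finiteness assumption.

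One cannot attach a class to every integral cocycle in a way that is compatible with restriction to closed invariant sets. Consider the \'etale group bundle
\[\G=\{(x,m)\in[0,1]\times\Z:m\text{ is even if }x=0\},\qquad c(x,m)=m,\]
for which $C^{*}(\HH)=C[0,1]$. The indicator function $u$ of $[0,1]\times\{2\}$ is a unitary. On each fibre the cocycle has empty singular set. Its class pairs with $u$ to give $\pm1$ at $x=0$ and $\pm2$ at $x>0$. For any $\alpha\in KK_{1}(C^{*}(\G),C[0,1])$, however, the evaluations of $[u]\otimes\alpha$ do not depend on $x$. So no $\alpha$ restricts to the classes of the fibres.

\subsection{Quasi-free flows on $\mathcal{O}_{\infty}$}
Let $X$ be the compact space of finite and infinite words in the alphabet $\N$. The groupoid of $\mathcal{O}_{\infty}$ is minimal and \'etale. It consists of the triples $(\alpha x,|\alpha|-|\alpha'|,\alpha'x)$, with $\alpha,\alpha'$ finite words and $x\in X$. Real numbers $\lambda_{1},\lambda_{2},\dots$ determine an additive weight $\lambda$ on finite words, and so a locally constant cocycle $c=\lambda(\alpha)-\lambda(\alpha')$. It is regular, because its kernel is open.

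Let $M$ and $\Lambda$ be the monoid and the group generated by the $\lambda_{i}$. Then $-M\subset c(\G^{x})\subset\Lambda$. The first inclusion is an equality for the empty word $\emptyset$. The second is an equality if $x$ contains every letter infinitely often, and such words are dense in $X$. There are three cases.

\begin{enumerate}
\item \emph{$\Lambda$ is discrete, and the weights take both signs or all vanish.} Then $M=\Lambda$, so $j(Y)=X\times\Lambda$ and $Z=\emptyset$. The operator $D$ is an unbounded cycle.
\item \emph{$\Lambda\neq0$ is discrete, and the nonzero weights have one sign.} Rescale so that $\Lambda=\Z$ and $\lambda_{i}\geq0$. Then $(\emptyset,1)\in Z$, so $D$ is not a cycle, although $c$ is exact. The monoid $M$ contains all integers from some $N$ on, so $Z\subset X\times(-N,\infty)$. Theorem \ref{main} applies with $b=-N$, and $D+V$ is an equivariant unbounded cycle. The gauge action belongs to this case.
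\item \emph{$\Lambda$ is dense.} Then $\{x\}\times(\R\setminus\Lambda)\subset Z$ for any word $x$ that contains every letter infinitely often. The orbits of these points are unbounded in both directions, so the half-space condition fails for every $b$. By proposition \ref{high}, no Kasparov operator on $\E$ has the sign of $D$ at high energy.
\end{enumerate}

\end{document}
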